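\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\VS}{V_{\mathcal S}}
\newcommand{\VO}{V_{\mathcal O}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Assouad dimension of self-conformal sets with overlaps]{Assouad dimension and regular quotients of self-conformal sets with overlaps in $\rr^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia proved that the Assouad dimension of a self-similar set equals the dimension of the span of its overlapping directions plus the Assouad dimension of its projection along that span. He asked whether the last term can be replaced by a Hausdorff dimension. We show that it can, because the projected system always has the weak separation property. More generally, we obtain an exact formula for every $C^{1+\theta}$ iterated function system that is conformal, or uniformly quasiconformal, on its attractor. No separation or irreducibility is assumed. The overlapping directions form a plane field that a smooth change of coordinates makes constant, the projection along it is Ahlfors regular, and the Assouad dimension is the dimension of the planes plus the Hausdorff dimension of the projection. We also answer Garc\'ia's question on product subsets of weakly separated self-similar sets.
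\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal S=\{S_i\}_{i\in\mathcal I}$ be an iterated function system (IFS), that is, a finite family of contractions, with attractor $F=\bigcup_iS_i(F)\subset\rr^d$. When the pieces overlap, many small copies of $F$ may pile up in one place. The Assouad dimension detects this. Writing $N_r(A)$ for the least number of balls of radius $r$ that cover $A$, one defines $\dim_AF$ as the infimum of those $t$ for which there is $C$ with
\begin{equation}\label{assouad}
N_r(F\cap B(x,R))\le C(R/r)^t\qquad(x\in F,\ 0<r<R).
\end{equation}
A compact set is \emph{Ahlfors $s$-regular} if it supports a measure giving mass comparable to $r^s$ to every ball of radius $r\le1$ centred on the set. Its Hausdorff and Assouad dimensions then equal $s$. A single point is $0$-regular.

For a finite, possibly empty, word $\alpha=i_1\dots i_n$ put $S_\alpha=S_{i_1}\cdots S_{i_n}$; juxtaposition denotes composition. An IFS of similarities has the \emph{weak separation property} (WSP) of Lau and Ngai \cite{LN} and Zerner \cite{Ze} if the identity is isolated among the maps $S_\alpha^{-1}S_\beta$. Fraser, Henderson, Olson and Robinson \cite{FHOR} proved that a self-similar set lying in no hyperplane is Ahlfors regular if the WSP holds, and has Assouad dimension at least $1$ if it fails. On the line this determines the dimension. The result on the line was extended to graph directed sets by Fraser and Orponen \cite{FO}, and to self-conformal sets by Angelevska, K\"aenm\"aki and Troscheit \cite{AKT}.

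In higher dimensions, the closest result to ours is due to Garc\'ia \cite{G}. He introduced the span $\VS$ of the \emph{overlapping directions} of $\mathcal S$, whose definition is recalled in Section \ref{sec:ss}. The largest of these spaces, as $\mathcal S$ ranges over the systems of similarities generating $F$, is denoted by $\VO$. Let $\pi_V$ be the orthogonal projection onto $V$.

\begin{thm}[{\cite[Theorem 1.4]{G}}]
If the self-similar set $F\subset\rr^d$ lies in no hyperplane, then $\dim_AF=\dim V+\dim_A\pi_{V^\perp}(F)$ for every subspace $V$ of $\VS$.
\end{thm}

This expresses one Assouad dimension in terms of another. Garc\'ia asked whether, for $V=\VO$, the last term equals $\dim_H\pi_{\VO^\perp}(F)$ \cite[Question 1.5]{G}, and he pointed to a possible counterexample. We prove that the answer is yes. In fact we prove the corresponding formula for nonlinear systems in every dimension.

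\subsection{Overlapping directions of nonlinear systems, the main result and its consequences.}

\begin{definition}
Let $U\subset\rr^d$ be open. An IFS of maps $S_i:U\to U$ with attractor $F\subset U$ is \emph{quasiconformal} if the $S_i$ are injective, their derivatives are invertible and locally $\theta$-H\"older for some $\theta\in(0,1]$, and
\begin{equation}\label{qc}
\sup_{\alpha}\ \sup_{x\in F}\ \|DS_\alpha(x)\|\,\|DS_\alpha(x)^{-1}\|<\infty .
\end{equation}
\end{definition}

Condition \eqref{qc} holds if $DS_i(x)$ is a similarity for every $x\in F$. Thus the class contains the self-similar and self-conformal systems, and also those that are conformal only on the attractor, as in \cite{AM}. It covers graph directed sets as well; see Example \ref{ex:gd}.

Fix $x_0\in F$ and a closed $\delta$-neighbourhood $X\subset U$ of $F$. Put
\[
r_\alpha=\|DS_\alpha(x_0)\|,\qquad \|f\|_1=\sup_X|f|+\sup_X\|Df\|.
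\]

\begin{definition}\label{def:dir}
A unit vector $\omega$ is an \emph{overlapping direction at $x\in F$} if there are words $\alpha_n,\beta_n$ and points $x_n\to x$ in $F$ such that $\|S_{\beta_n}-S_{\alpha_n}\|_1=o(r_{\alpha_n})$ and
\[
u_n:=DS_{\alpha_n}(x_n)^{-1}\bigl(S_{\beta_n}x_n-S_{\alpha_n}x_n\bigr)\ne0,\qquad u_n/|u_n|\to\omega .
\]
We write $V(x)$ for the span of these directions. A $C^1$ map $\varphi$ from a neighbourhood of $F$ to a Euclidean space is \emph{adapted} if $\ker D\varphi(x)=V(x)$ for all $x\in F$.
\end{definition}

Our main result is as follows.

\begin{theorem}\label{main}
Let $F\subset\rr^d$ be the attractor of a quasiconformal IFS. There are a subspace $V\subset\rr^d$ and a $C^{1+\theta}$ diffeomorphism $k$, defined on a neighbourhood of $F$, with $Dk(x)V(x)=V$ for all $x\in F$, such that $E=\pi_{V^\perp}k(F)$ is Ahlfors regular and
\begin{equation}\label{formula}
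\dim_AF=\dim V+\dim_HE=\dim V+\min_{\varphi\text{ adapted}}\dim_H\varphi(F).
\end{equation}
Moreover, \eqref{assouad} holds with $t=\dim_AF$. If the $S_i$ are similarities, then $k$ can be taken to be the identity.
\end{theorem}

The formula fails if \eqref{qc} is dropped, and it fails if smooth maps are replaced by bi-Lipschitz ones; see Example \ref{ex:sharp}. For similarities we obtain a description of $\VS$ that makes no reference to limits of directions.

\begin{corollary}\label{cor:ss}
Let $\mathcal S$ be an IFS of similarities whose attractor $F\subset\rr^d$ lies in no hyperplane. Among the subspaces $V$ invariant under the orthogonal parts of the $S_i$, the space $\VS$ is the smallest for which the IFS induced on $V^\perp$ has the WSP. Furthermore,
\[
\dim_AF=\dim\VS+\dim_H\pi_{\VS^\perp}(F)=\dim\VO+\dim_H\pi_{\VO^\perp}(F).
\]
\end{corollary}

Here the system induced on $\{0\}$ is considered to have the WSP.

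\begin{corollary}\label{cor:prod}
In the same setting, $\pi_{\VS^\perp}(F)$ contains a set $Q+C$, where $Q$ is a cube of full dimension in $\VO\cap\VS^\perp$ and $C\subset\VO^\perp$ is a similar copy of $\pi_{\VO^\perp}(F)$.
\end{corollary}

If $\mathcal S$ has the WSP, then $\VS=\{0\}$ and the product lies in $F$ itself. This was proved under the open set condition in \cite[Theorem 7.2]{G}, and it answers \cite[Question 7.3]{G}. The corollary also gives $\VS=\VO$ whenever $\pi_{\VS^\perp}(F)$ contains no line segment. We do not decide whether $\VS=\VO$ for every totally disconnected $F$, which is \cite[Question 1.2]{G}.

\subsection{Tangents and limit geometries.}
A \emph{weak tangent} of $F$ is a Kuratowski limit $\hat F$ of sets $\rho_n^{-1}(F-z_n)$, with $z_n\in F$ and $\rho_n\to0$. It satisfies $\dim_A\hat F\le\dim_AF$ \cite[Proposition 6.1.5]{MT}. We shall take limits of maps rather than of sets.

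\begin{definition}
Let $\mathcal F$ be a family of $C^1$ maps $X\to\rr^d$ whose derivatives at $x_0$ are invertible. It is \emph{realisable} if for every finite $\mathcal F'\subset\mathcal F$ and every $\epsilon>0$ there are an invertible affine map $T$ and words $\alpha_f$ of length greater than $1/\epsilon$ with $\|TS_{\alpha_f}-f\|_1<\epsilon$ for all $f\in\mathcal F'$. A map $k$ is a \emph{limit geometry} if $\{k\}$ is realisable. For $A\subset\rr^d$ we write $k+A=\{k+a:a\in A\}$.
\end{definition}

\begin{theorem}\label{tangent}
For a quasiconformal IFS, the field $x\mapsto V(x)$ is continuous and satisfies $DS_\alpha(x)V(x)=V(S_\alpha x)$. For every limit geometry $k$, the space $V_k=Dk(x)V(x)$ is independent of $x\in F$, and the family $k+V_k$ is realisable. Some weak tangent of $F$ contains an invertible affine image of $k(F)+V_k$.
\end{theorem}

For self-similar sets, the last assertion is essentially \cite[Theorem 1.9]{G}. The new use of it is to move two cylinders that nearly coincide modulo $V_k$ until they nearly coincide in $F$. This forces weak separation in the quotient. In the nonlinear case we have no IFS acting on the quotient, and its regularity needs a separate argument.

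Several ideas come from earlier work. Limit geometries go back to Sullivan's scaling functions; see \cite{BF,MY}. Building tangents by nesting almost coincident pairs is the method of \cite{FHOR}, developed in \cite{AKT,G}. Lemma \ref{interior} adapts Schief's maximal neighbourhood argument \cite{Sc}. Lemma \ref{packing} is a version of Falconer's implicit method \cite{Fa}, and the averaging of entropy over scales in Lemma \ref{small} follows Furstenberg \cite{Fu}.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects distortion estimates and a gluing lemma. Theorem \ref{tangent} is proved in Section \ref{sec:tangent}, and Theorem \ref{main} in Section \ref{sec:quotient}. The corollaries are deduced in Section \ref{sec:ss}, and Section \ref{sec:ex} contains examples.

\section{Preliminary estimates and the gluing lemma}\label{sec:prelim}

Unless stated otherwise, the positive constants $c$ and $C$ depend only on the system, and $\asymp$ denotes equality up to such factors. Note that each $S_i$ maps $X$ into its interior.

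\begin{lemma}\label{distortion}
For all words $\alpha,\beta$ and all $x,y\in X$ we have $r_{\alpha\beta}\asymp r_\alpha r_\beta$ and
\[
\|DS_\alpha(x)^{\pm1}\|\le Cr_\alpha^{\pm1},\quad \|DS_\alpha(x)-DS_\alpha(y)\|\le Cr_\alpha|x-y|^\theta,\quad |S_\alpha x-S_\alpha y|\asymp r_\alpha|x-y| .
\]
\end{lemma}

\begin{proof}
Let $\alpha=i_1\dots i_n$, and let $\lambda<1$ be a common Lipschitz constant of the $S_i$. By the chain rule, $DS_\alpha(x)=A_1\cdots A_n$ and $DS_\alpha(y)=B_1\cdots B_n$, where $A_j$ and $B_j$ are derivatives of $S_{i_j}$ at points at most $\lambda^{n-j}|x-y|$ apart. With $P_j=A_{j+1}\cdots A_n$,
\[
DS_\alpha(x)^{-1}DS_\alpha(y)=\prod_{j=1}^nP_j^{-1}A_j^{-1}B_jP_j .
\]
If $x\in F$, then by \eqref{qc} the $j$th factor and its inverse are within $C(\lambda^{n-j}|x-y|)^\theta$ of $I$. Taking $x=x_0$ gives the first displayed bound, and hence $r_{\alpha\beta}\asymp r_\alpha r_\beta$. Now \eqref{qc} holds on all of $X$, and the same computation gives the second bound.

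These bounds give the third on every ball of a fixed small radius centred on $F$. For a suitable fixed $m$, each word of length $m$ maps $X$ into such a ball. The finitely many maps given by words of length at most $m$ are bi-Lipschitz on $X$, so the general case follows by splitting off the last $m$ letters.
\end{proof}

For $0<t\le1$ let $\Lambda(t)$ consist of the words $\alpha$ with $r_\alpha\le t$ that have no proper prefix with this property. Each infinite word has exactly one prefix in $\Lambda(t)$, and $r_\alpha\asymp t$ for $\alpha\in\Lambda(t)$.

Let $\K_0$ be the set of limit geometries with $k(x_0)=0$ and $Dk(x_0)=I$. These are the limit points of the maps $DS_\alpha(x_0)^{-1}(S_\alpha-S_\alpha x_0)$ as $|\alpha|\to\infty$. By the Arzel\`a--Ascoli theorem, $\K_0$ is non-empty and compact, and its elements satisfy the displayed bounds of Lemma \ref{distortion} with $1$ in place of $r_\alpha$. Every limit geometry has the form $Tk$, with $k\in\K_0$ and $T$ invertible and affine. The following properties are immediate from the definition.
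\begin{itemize}
\item[(R1)] If $\mathcal F$ is realisable and $T$ is invertible and affine, then the family of all maps $TfS_\gamma$, with $f\in\mathcal F$ and $\gamma$ a word, is realisable.
\item[(R2)] A family of maps with invertible derivative at $x_0$ is realisable if each of its finite subfamilies is a limit of realisable families.
\end{itemize}

Suppose that $0\in A$ and $k+A$ is realisable. Since $A$ is separable, there are affine maps $T_n$, and words $\nu_n(a)$ of length tending to infinity, such that $T_nS_{\nu_n(a)}\to k+a$ for every $a\in A$. Put $\rho_n=r_{\nu_n(0)}$ and $z_n=S_{\nu_n(0)}(x_0)$. By Lemma \ref{distortion}, the matrices $\rho_nDT_n$ and their inverses are bounded. After passing to a subsequence,
\[
z_n\to z\in F,\qquad \rho_nDT_n\to L\in GL_d(\rr).
\]
We call $(z_n,\rho_n,z,L)$ a \emph{frame} of $k+A$. For each $a\in A$ there is $R$ such that $S_{\nu_n(a)}(X)\subset B(z_n,R\rho_n)$ and $\|DS_{\nu_n(a)}\|\le R\rho_n$ for all $n$.

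\begin{lemma}[Gluing]\label{glue}
Let $(z_n,\rho_n,z,L)$ be a frame of $k+A$, and let $0\in J\subset\rr^d$. For each $n$, let $G_n$ be an invertible matrix, and let $\{f_n^b\}_{b\in J}$ be a family that either is realisable or consists of maps $S_\gamma$. Suppose that for all $b\in J$ and $R>0$,
\begin{equation}\label{gluehyp}
\sup_{y\in B(z_n,R\rho_n)}\|G_n^{-1}Df_n^b(y)-I\|\to0,\qquad \rho_n^{-1}G_n^{-1}\bigl(f_n^b(z_n)-f_n^0(z_n)\bigr)\to b .
\end{equation}
Then $k+A+LJ$ is realisable.
\end{lemma}

\begin{proof}
Let $Q_n(y)=z_n+G_n^{-1}(y-f_n^0(z_n))$. On $B(z_n,R\rho_n)$ the map $Q_nf_n^b$ has derivative $I+o(1)$ and equals $y+\rho_nb+o(\rho_n)$. Hence
\[
T_nQ_nf_n^bS_{\nu_n(a)}\to k+a+Lb
\]
in the norm $\|\cdot\|_1$. The affine map $T_nQ_n$ is independent of $a$ and $b$. The conclusion follows from (R1) and (R2) in the first case, and from the definition in the second.
\end{proof}

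\begin{lemma}\label{pairs}
Let $\{f_n,g_n\}$ be realisable pairs with $\|g_n-f_n\|_1\to0$ and with $\|(Df_n)^{\pm1}\|$ uniformly bounded on $X$. Suppose that $x_n\to x$ in $F$, that $u_n=Df_n(x_n)^{-1}(g_n-f_n)(x_n)\neq0$, and that $u_n/|u_n|\to\omega$. Then $\omega$ is an overlapping direction at $x$.
\end{lemma}

\begin{proof}
Choose $T_nS_{\alpha_n}$ and $T_nS_{\beta_n}$ within $|u_n|/n$ of $f_n$ and $g_n$. Then $\|DT_n^{-1}\|=O(r_{\alpha_n})$, so $\|S_{\beta_n}-S_{\alpha_n}\|_1=o(r_{\alpha_n})$. The vector in Definition \ref{def:dir} is unchanged when both maps are composed on the left with $T_n$, so it equals $u_n+o(|u_n|)$.
\end{proof}

\section{Proof of Theorem \ref{tangent}}\label{sec:tangent}

\subsection*{Outline}
We start with a realisable subspace of the largest possible dimension. By the gluing lemma, it defines an invariant field $W$ on $F$. An overlapping direction outside $W$ would allow a further line to be added, and so $W$ is the field of Definition \ref{def:dir}.

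\subsection*{Step 1: the invariant field}
Let $p$ be the largest dimension of a subspace $Y$ such that $k+Y$ is realisable for some $k$. Call $(k,Y)$ a \emph{maximal pair} if $k+Y$ is realisable and $\dim Y=p$. For such a pair, put $W_{k,Y}(x)=Dk(x)^{-1}Y$ for $x\in F$.

Let $k+A$ be realisable with frame $(z_n,\rho_n,z,L)$, and let $(k',Y')$ be a maximal pair. Lemma \ref{glue}, with $J=W_{k',Y'}(z)$, $G_n=Dk'(z)$ and $f_n^b=k'+\rho_nDk'(z)b$, shows that
\begin{equation}\label{add}
k+A+LW_{k',Y'}(z)\quad\text{is realisable.}
\end{equation}

First apply this to a fixed maximal pair $(k,A)=(k_*,Y_*)$ with a fixed frame. By the definition of $p$, we get $W_{k',Y'}(z)=L^{-1}Y_*$ for every maximal pair $(k',Y')$. By (R1), the pair $(k'S_\gamma,Y')$ is also maximal, and therefore
\[
W_{k',Y'}(S_\gamma z)=DS_\gamma(z)L^{-1}Y_*\quad\text{for every word }\gamma .
\]
The points $S_\gamma z$ are dense in $F$. Hence all maximal pairs define the same continuous field, which we call $W$. Comparing the pairs $(k',Y')$ and $(k'S_\gamma,Y')$ gives $DS_\gamma(x)W(x)=W(S_\gamma x)$.

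Now let $k$ be any limit geometry, and let $k+A$ be realisable with frame $(z_n,\rho_n,z,L)$. By \eqref{add}, the pair $(k,LW(z))$ is maximal. Thus
\begin{equation}\label{Vk}
V_k:=LW(z)=Dk(x)W(x)\quad\text{for all }x\in F,
\end{equation}
and $k+A+V_k$ is realisable. In particular, $V_k$ depends only on $k$.

\subsection*{Step 2: every overlapping direction lies in $W$}
Suppose that $\omega\notin W(x)$ is an overlapping direction at $x$. Fix a limit geometry $k$. Realisability is a property of finite subfamilies, so by Zorn's lemma there is a maximal set $A\ni0$ such that $k+A$ is realisable. This set is closed by (R2). Hence
\[
H=\{v\in\rr^d:A+v=A\}
\]
is a closed subgroup contained in $A$. If $k+A+\{0,v\}$ is realisable, then so is its translate $k+A+\{-v,0\}$, and maximality gives $v\in H$. In particular $V_k\subset H$ by Step 1. We shall find arbitrarily small vectors in $H\setminus V_k$.

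Fix a frame $(z_n,\rho_n,z,L)$ of $k+A$ and a number $\tau>0$. Let $\alpha_n,\beta_n,x_n,u_n$ be as in Definition \ref{def:dir}, and put $\epsilon_n=\|S_{\beta_n}-S_{\alpha_n}\|_1/r_{\alpha_n}$. Replacing these data by a subsequence, while keeping the frame, we may assume that $\epsilon_n=o(\rho_n)$. Since $|u_n|\le C\epsilon_n$, the numbers $t_n=|u_n|/(\tau\rho_n)$ satisfy
\[
t_n\to0,\qquad \epsilon_nt_n=o(|u_n|).
\]
Choose $\gamma_n\in\Lambda(t_n)$ with $x_n\in S_{\gamma_n}(F)$, and put $y_n=S_{\gamma_n}(z_n)$. Then $|y_n-x_n|\le Ct_n$. Along a subsequence, $t_n^{-1}DS_{\gamma_n}(z_n)$ converges to a matrix $N$ with $\|N^{\pm1}\|\le C$. The invariance and continuity of $W$ give $NW(z)=W(x)$. Consequently,
\[
b:=\tau N^{-1}\omega\notin W(z),\qquad |b|\le C\tau .
\]

We check \eqref{gluehyp} for $J=\{0,b\}$, $f_n^0=S_{\alpha_n\gamma_n}$, $f_n^b=S_{\beta_n\gamma_n}$ and $G_n=Df_n^0(z_n)$. The condition on derivatives follows from Lemma \ref{distortion} and $\epsilon_n\to0$. By the mean value inequality,
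\[
(S_{\beta_n}-S_{\alpha_n})(y_n)=DS_{\alpha_n}(x_n)u_n+O(\epsilon_nr_{\alpha_n}t_n)=DS_{\alpha_n}(y_n)\bigl(u_n+o(|u_n|)\bigr).
\]
Therefore
\[
\rho_n^{-1}G_n^{-1}\bigl(f_n^b(z_n)-f_n^0(z_n)\bigr)=\tau\,t_nDS_{\gamma_n}(z_n)^{-1}(\omega+o(1))\to b .
\]
Lemma \ref{glue} now gives $Lb\in H$. We have $|Lb|\le C\|L\|\tau$, and $Lb\notin V_k$ by \eqref{Vk}.

Since $\tau$ is arbitrary and $V_k\subset H$, the closed group $H\cap V_k^\perp$ is not discrete. It therefore contains a line. So $A$ contains a subspace of dimension $p+1$, contrary to the definition of $p$.

\subsection*{Step 3: conclusion}
If $\omega\in W(x)$ is a unit vector, then Lemma \ref{pairs}, with $f_n=k$ and $g_n=k+Dk(x)\omega/n$, shows that $\omega$ is an overlapping direction at $x$. Together with Step 2, this gives $V(x)=W(x)$.

Finally, take a frame of $k+V_k$. Since $T_n(z_n)\to k(x_0)$, we have $\rho_n^{-1}(S_{\nu_n(v)}-z_n)\to L^{-1}(k+v-k(x_0))$ for every $v\in V_k$. Hence every subsequential limit $\hat F$ of $\rho_n^{-1}(F-z_n)$ satisfies
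\begin{equation}\label{contains}
\hat F\supset L^{-1}\bigl(k(F)+V_k-k(x_0)\bigr).
\end{equation}
This completes the proof.\qed

\section{Structure of the quotient and proof of the main result}\label{sec:quotient}

Put $V=V(x_0)$, $p=\dim V$ and $\pi=\pi_{V^\perp}$. For $k\in\K_0$ we have $V_k=V$, and we write
\[
\psi_k=\pi k,\qquad E_k=\psi_k(F),\qquad d_k(x,y)=|\psi_kx-\psi_ky| .
\]
All constants in this section are uniform in $k\in\K_0$.

By Theorem \ref{tangent}, $|D\psi_k(x)u|\asymp\dist(u,V(x))$ for $x\in F$. In particular $\psi_k$ is adapted, and Taylor's formula gives
\begin{equation}\label{compare}
d_k(x,y)\le C\bigl(d_{k'}(x,y)+|x-y|^{1+\theta}\bigr)\qquad(k,k'\in\K_0,\ x,y\in F).
\end{equation}
The matrix $A=D(kS_\alpha)(x_0)$ preserves $V$, and $\|A^{\pm1}\|\le Cr_\alpha^{\pm1}$. Thus the map $k_\alpha=A^{-1}(kS_\alpha-kS_\alpha x_0)\in\K_0$ satisfies
\begin{equation}\label{scale}
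d_k(S_\alpha x,S_\alpha y)\asymp r_\alpha\,d_{k_\alpha}(x,y).
\end{equation}

\subsection{Weak separation in the quotient}

\begin{lemma}\label{mult}
For every $R\ge1$ there is $M$ with the following property. For all $k\in\K_0$, $t>0$ and $z\in V^\perp$, the words $\alpha$ with $t/R\le r_\alpha\le Rt$ and $\psi_kS_\alpha(F)\cap B(z,Rt)\neq\emptyset$ give at most $M$ distinct maps $\psi_kS_\alpha|_F$.
\end{lemma}

\begin{proof}
We claim that there is $\eta>0$ such that, for $v\in V$,
\begin{equation}\label{gap}
\|kS_\beta+v-kS_\alpha\|_1\le\eta r_\alpha\quad\Longrightarrow\quad\psi_kS_\alpha=\psi_kS_\beta\text{ on }F .
\end{equation}
Otherwise there are points $x_n\in F$ and maps
\[
f_n=r_{\alpha_n}^{-1}k_nS_{\alpha_n},\qquad g_n=r_{\alpha_n}^{-1}(k_nS_{\beta_n}+v_n),
\]
with $k_n\in\K_0$ and $v_n\in V$, such that $\|g_n-f_n\|_1\to0$ and $\pi f_n(x_n)\ne\pi g_n(x_n)$. Changing $v_n$ by $o(r_{\alpha_n})$, we may assume that $(g_n-f_n)(x_n)$ is orthogonal to $V$.

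The pair $\{f_n,g_n\}$ is realisable by (R1), because $k_n+V$ is. The matrices $Df_n(x_n)$ are bounded, have bounded inverses, and map $V(x_n)$ onto $V$. So the non-zero vectors $u_n=Df_n(x_n)^{-1}(g_n-f_n)(x_n)$ satisfy $\dist(u_n,V(x_n))\ge c|u_n|$. Passing to a subsequence with $x_n\to x$, we obtain from Lemma \ref{pairs} an overlapping direction at $x$ that is not in $V(x)$. This contradiction proves the claim.

For the words in the statement, the maps $t^{-1}(kS_\alpha-z-\pi_VkS_\alpha x_0)$ lie in a $\|\cdot\|_1$-compact set depending only on $R$. Cover this set by $M$ sets of diameter at most $\eta/R$ and apply \eqref{gap}.
\end{proof}

Next we show that every projected cylinder contains a relative ball of comparable size.

\begin{lemma}\label{interior}
There is $x_*\in F$ such that $E_k\cap B(\psi_kS_\gamma x_*,cr_\gamma)\subset\psi_kS_\gamma(F)$ for all $k\in\K_0$ and all words $\gamma$.
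\end{lemma}

\begin{proof}
Let $k$ be any limit geometry, let $\alpha$ be a word, and put $A=D(kS_\alpha)(x_0)$. Call $\beta$ a \emph{companion} of $\alpha$ for $k$ if
\[
R^{-1}<\|A^{-1}D(kS_\beta)(x_0)\|<R,\qquad|\pi A^{-1}(kS_\beta x_0-kS_\alpha x_0)|<R .
\]
We fix $R$ so large that, for $k\in\K_0$, every $\beta\in\Lambda(r_\alpha)$ such that $\psi_kS_\beta(F)$ meets $B(\psi_kS_\alpha x_0,r_\alpha)$ is a companion of $\alpha$. Let $m(k,\alpha)$ be the number of distinct maps $\pi A^{-1}kS_\beta|_F$ given by companions.

The number $m(k,\alpha)$ is unchanged if $k$ is composed on the left with an invertible affine map. It is bounded by Lemma \ref{mult}, and it is lower semicontinuous in $k$. Moreover, $\beta$ is a companion of $\alpha$ for $kS_\gamma$ exactly when $\gamma\beta$ is a companion of $\gamma\alpha$ for $k$. Thus $m(kS_\gamma,\alpha)\le m(k,\gamma\alpha)$.

Let $m$ attain its maximum $m_0$ at $(k_0,\alpha_0)$, where $k_0=\lim T_nS_{\gamma_n}$ and $|\gamma_n|\to\infty$. For $k\in\K_0$, let $Q_{k,n}$ be the inverse of the affine approximation of $k$ at $S_{\gamma_n}x_0$. Then $T_nQ_{k,n}kS_{\gamma_n}\to k_0$ uniformly in $k\in\K_0$. Hence, for one large $n$, the word $w=\gamma_n\alpha_0$ satisfies $m(k,w)=m_0$ for all $k\in\K_0$, and therefore for all limit geometries.

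It follows that $m(kS_\gamma,w)=m(k,\gamma w)$ for all $k\in\K_0$ and all $\gamma$. So for every companion $\beta$ of $\gamma w$, the map $\psi_kS_\beta$ agrees on $F$ with some $\psi_kS_{\gamma\beta'}$. By the choice of $R$, this gives $E_k\cap B(\psi_kS_{\gamma w}x_0,r_{\gamma w})\subset\psi_kS_\gamma(F)$. Take $x_*=S_wx_0$.
\end{proof}

\subsection{Packings and porous sets}
We need to compare the sets $E_k$ for different $k$. By \eqref{compare}, the comparison can fail only for points that are much closer in the quotient than in $F$. The next lemma deals with configurations that contain no such pair.

\begin{lemma}\label{packing}
For every $a>0$ there is $C_a$ with the following property. Suppose that $k\in\K_0$, and that finitely many points $y_i\in F$ and numbers $t_i\in(0,1]$ satisfy
\begin{equation}\label{holder}
d_k(y_i,y_j)\ge a\max\{t_i,t_j,|y_i-y_j|^{1+\theta/2}\}\qquad(i\ne j).
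\end{equation}
Then the points can be split into at most $C_a$ groups, within each of which $d_{k'}(y_i,y_j)\ge ca\max\{t_i,t_j\}$ for all $k'\in\K_0$ and $i\neq j$. Moreover, $\sum_it_i^{\sigma}\le C_a$ whenever $\sigma=\dim_H\varphi(F)$ with $\varphi$ adapted.
\end{lemma}

\begin{proof}
Split $F$ into sets whose diameter is small in terms of $a$. Within each of them, \eqref{compare} and \eqref{holder} give $d_{k'}(y_i,y_j)\ge c\,d_k(y_i,y_j)$. This proves the first assertion.

For the second, consider one group with at least two points. Choose $\gamma_i\in\Lambda(\epsilon t_i)$ with $y_i\in S_{\gamma_i}(F)$, where $\epsilon$ is small in terms of $a$. There is then $\eta>0$ such that, for every $k'\in\K_0$, the sets $\psi_{k'}S_{\gamma_i}(F)$ are at mutual distance at least $\eta$.

Let $F'\subset F$ be the attractor of $\{S_{\gamma_i}\}$. Suppose that the codings of $x,y\in F'$ by the blocks $\gamma_i$ have longest common part $\alpha$. By \eqref{scale},
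\[
c\eta r_\alpha\le d_k(x,y)\le C|x-y|\le C'r_\alpha .
\]
Thus $\psi_k$ is bi-Lipschitz on $F'$. Since $\varphi$ is adapted, $|\varphi x-\varphi y|\ge c_\varphi d_k(x,y)-o(|x-y|)$ as $|x-y|\to0$ in $F$. Hence $\varphi$ is locally bi-Lipschitz on $F'$, and $\dim_HF'\le\sigma$.

By Lemma \ref{distortion}, there is $c_a\in(0,1)$ such that $r_{\gamma_{i_1}\dots\gamma_{i_n}}\ge\prod_l(c_at_{i_l})$. Define $\tau$ by $\sum_i(c_at_i)^\tau=1$. The Bernoulli measure on $F'$ with weights $(c_at_i)^\tau$ gives the cylinder $\alpha$ mass at most $r_\alpha^\tau$. The last display and the mass distribution principle give $\tau\le\dim_HF'\le\sigma$. Since $\sigma\le d$, the sum of $t_i^\sigma$ over the group is at most $c_a^{-d}$.
\end{proof}

Define
\[
Z_m=\sup\bigl\{N_{2^{-j-m}}(E_k\cap B(z,2^{-j})):k\in\K_0,\ z\in V^\perp,\ j\ge0\bigr\}.
\]
This sequence is submultiplicative. So $s=\lim m^{-1}\log_2Z_m$ exists, $Z_m\ge2^{sm}$ for all $m$, and $\dim_HE_k\le s$ for all $k$. Lemma \ref{mult} and \eqref{scale} give
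\begin{equation}\label{global}
Z_m\le C\sup_{k\in\K_0}N_{2^{-m}}(E_k).
\end{equation}

Write $\Lambda_j=\Lambda(2^{-j})$. Given $k\in\K_0$ and $z\in E_k$, let $z|_j$ be the lexicographically first $\alpha\in\Lambda_j$ with $z\in\psi_kS_\alpha(F)$. Then $z|_{j+1}$ extends $z|_j$, possibly trivially. The number of extensions in $\Lambda_{j+1}$ of a word in $\Lambda_j$ is bounded by a constant $\Delta$. Distinct words of the form $z|_j$ have distinct images $\psi_kS_\alpha(F)$, so Lemma \ref{mult} bounds the number of such words whose images meet a ball of radius $C2^{-j}$. For $j\le n$, put
\[
P_k(j,n)=\{z\in E_k:\ z'|_j\ne z|_j\text{ for some }z'\in E_k\cap B(z,2^{-n})\}.
\]
Say that $P\subset E_k$ is \emph{$c_0$-porous on $[j,n]$} if, whenever $j\le i\le n$ and $v\in\Lambda_i$, there is $x_v\in S_v(F)$ with $\dist(\psi_kx_v,P)\ge c_02^{-i}$.

\begin{lemma}\label{porous}
There are $c_0>0$ and $q\in\mathbb N$ such that $P_k(j,n)$ is $c_0$-porous on $[j,n-q]$ for all $k$, $j$ and $n\ge j+q$.
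\end{lemma}

\begin{proof}
Let $v\in\Lambda_i$ with $i\ge j$. By Lemma \ref{interior}, $\psi_kS_v(F)$ contains a set $E_k\cap B(z_0,\rho)$, where $z_0\in E_k$ and $\rho=c2^{-i}\le 2^{-j}$. By Lemma \ref{mult}, the words of $\Lambda_j$ have at most $M$ distinct images meeting this ball.

For $1\le l\le M+1$, let $B_l=B(z_0,l\rho/(M+1))$, and let $\alpha_l$ be the first word of $\Lambda_j$ whose image meets $B_l$. The sequence $\alpha_l$ is monotone, and distinct terms have distinct images. Hence $\alpha_l=\alpha_{l+1}$ for some $l\le M$. Choose an extension $\gamma$ of $\alpha_l$ with $r_\gamma\asymp\rho$ and $\psi_kS_\gamma(F)\subset B_{l+1}$. Every $z\in\psi_kS_\gamma(F)$ then has $z|_j=\alpha_l$.

By Lemma \ref{interior} again, $\psi_kS_\gamma(F)$ contains a set $E_k\cap B(z_1,2c_02^{-i})$ with $z_1\in E_k$. As $z_1\in B(z_0,\rho)$, we can write $z_1=\psi_kx_v$ with $x_v\in S_v(F)$. If $2^{-n}\le c_02^{-i}$, then $B(z_1,c_02^{-i})$ does not meet $P_k(j,n)$.
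\end{proof}

Porous subsets of an Ahlfors regular set have smaller dimension. We need this conclusion before regularity is known.

\begin{lemma}\label{small}
There is $\kappa>0$ such that $N_{2^{-n}}(P\cap B(z,2^{-j}))\le C2^{(s-\kappa)(n-j)}$ for all $z\in V^\perp$, whenever $k\in\K_0$ and $P\subset E_k$ is $c_0$-porous on $[j,n]$.
\end{lemma}

\begin{proof}
Let $Z_m'$ be the supremum of the left side over all such data with $n-j=m$. This sequence is submultiplicative, so it suffices to find $m$ with $Z_m'<2^{sm}$. Suppose that there is none.

Fix a large integer $K$ and a much larger integer $N$. The constants below are independent of both. There are $k$, $j$ and a $2^{-j-N}$-separated set $P\subset E_k$ that has at least $2^{sN}$ points, lies in a ball of radius $2^{-j}$, and is $c_0$-porous on $[j,j+N]$.

For $j\le i\le j+N$, regard the words $z|_i$ with $z\in P$ as the \emph{nodes} of level $i$ of a forest. Two nodes $v,v'$ of level $i$ are \emph{adjacent} if $\dist(\psi_kS_v(F),\psi_kS_{v'}(F))\le2^{-i}$. Adjacency passes to ancestors, and each node is adjacent to at most $M$ nodes, for a constant $M$.

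\smallskip
\noindent\textbf{Step 1: pruning.}
For $z\in P$ and $j\le b<j+N$, let $\ell_b(z)$ be the largest $\ell\ge1$ such that $z|_{b+\ell}$ is adjacent to a node whose last common ancestor with it has level $b$. Put $\ell_b(z)=0$ if there is no such $\ell$. Each level belongs to at most $M$ of the intervals $(b,b+\ell_b(z)]$, so $\sum_b\ell_b(z)\le MN$.

For $a\ge j$, call $b\ge a$ \emph{critical for $(z,a)$} if $\ell_b(z)>\theta(b-a)/2$. Let $\xi_a(z)$ be the number of critical levels. A given $b$ is critical for at most $2\ell_b(z)/\theta+1$ values of $a$. Therefore
\begin{equation}\label{critical}
\sum_{a\ge j}\xi_a(z)\le(2M/\theta+1)N .
\end{equation}
Independently at each node of level less than $j+N$, choose a \emph{favourite} child uniformly at random. Given $a$, say that $z$ \emph{survives} if $z|_{b+1}$ is the favourite child of $z|_b$ for every critical $b$. This has probability at least $\Delta^{-\xi_a(z)}$.

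Suppose that the paths of two survivors $z,z'$ separate immediately after level $b\ge a$. One of them does not pass to the favourite child, so $b$ is not critical for it. Hence
\begin{equation}\label{apart}
z|_i\text{ and }z'|_i\text{ are not adjacent if }b+\theta(b-a)/2<i\le j+N .
\end{equation}

\smallskip
\noindent\textbf{Step 2: counting survivors.}
Let $\mu$ be the uniform probability on $P$. The mass of a node is the mass of the points whose paths pass through it. Put $h_i=-\int\log_2\mu(z|_i)\,d\mu(z)$. Then
\[
h_j\le C,\qquad h_{j+N}\ge sN-C,\qquad 0\le h_{i+1}-h_i\le\log_2\Delta .
\]
Choose $a$ uniformly in $\{j,\dots,j+N-K\}$, and then choose a node $u$ of level $a$ according to its mass. If $N$ is large, telescoping gives $\mathbb E(h_{a+\ell}-h_a)\ge s\ell-1$ for $1\le\ell\le K$.

Let $\mathcal V_\ell$ be the set of descendants of $u$ of level $a+\ell$ that lie on the path of a survivor. By Jensen's inequality and \eqref{critical},
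\[
\mathbb E\,\#\mathcal V_\ell\ \ge\ \mathbb E\int\frac{\mu(z|_a)}{\mu(z|_{a+\ell})}\,\Delta^{-\xi_a(z)}\,d\mu(z)\ \ge\ c\,2^{s\ell}.
\]
Fix an integer $q'$ such that $\psi_kS_v(F)$ has diameter at most $c_02^{-i-1}$ whenever $v\in\Lambda_{i'}$ with $i'\ge i+q'$. For some outcome of the random choices,
\[
\sum_{1\le\ell\le K,\ q'\mid\ell}2^{-s\ell}\,\#\mathcal V_\ell\ge cK .
\]
From each $\mathcal V_\ell$ in this sum, select a fixed proportion of nodes that are pairwise non-adjacent. For a selected node $v\in\mathcal V_\ell$, put $t_v=2^{-\ell}$, take $x_v\in S_v(F)$ as in the definition of porosity, and write $x_v=S_uy_v$. Then $\sum_vt_v^s\ge cK$.

\smallskip
\noindent\textbf{Step 3: the points $y_v$ form a packing.}
Let $v\in\mathcal V_\ell$ and $v'\in\mathcal V_{\ell'}$ be distinct selected nodes, with $\ell\le\ell'$. We have
\begin{equation}\label{teeth}
d_k(x_v,x_{v'})\ge c\,2^{-a-\ell}.
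\end{equation}
If $\ell=\ell'$, this holds by non-adjacency. If $\ell<\ell'$, then $\psi_kx_{v'}$ is within $c_02^{-a-\ell-1}$ of $P$, while $\psi_kx_v$ is at least twice as far from $P$.

Let the last common ancestor of $v$ and $v'$ have level $a+e$, so that $|y_v-y_{v'}|\le C2^{-e}$. Put $\ell^*=\lfloor(1+\theta/2)e\rfloor+1$. Then $d_k(x_v,x_{v'})\ge c\,2^{-a-\ell^*}$. This follows from \eqref{teeth} if $\ell<\ell^*$, and from \eqref{apart} with $i=a+\ell^*$ otherwise.

By \eqref{scale}, the points $y_v$ and the numbers $t_v$ therefore satisfy \eqref{holder} for the limit geometry $k_u$, with a constant independent of $K$. Apply Lemma \ref{packing} with $\varphi=\psi_k$. Since $\dim_HE_k\le s$, it gives $\sum_vt_v^s\le C$. This is a contradiction for large $K$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proposition}\label{regular}
Every $E_k$, $k\in\K_0$, is Ahlfors $s$-regular. Moreover, $\dim_H\varphi(F)\ge s$ for every adapted $\varphi$.
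\end{proposition}

\begin{proof}
Put $A_n=\max_{m\le n}2^{-sm}Z_m$ and $i(j)=\lceil(1+\theta/2)j\rceil$. Let $k\in\K_0$ and $n\ge1$, and let $Y$ be a maximal $2^{-n}$-separated subset of $E_k$. Fix a large $j_0$. Let $Y'$ be obtained from $Y$ by deleting the points that lie in some $P_k(j,i(j))$ with $j\ge j_0$ and $i(j)\le n$.

We have $Z_j\le C2^{(s+\kappa\theta/4)j}$ by the definition of $s$. By Lemmas \ref{porous} and \ref{small}, the number of points deleted for a given $j$ is at most
\[
CZ_j\,2^{(s-\kappa)(i(j)-j)}\,Z_{n-i(j)}\le C2^{-\kappa\theta j/4}A_n2^{sn}.
\]
Hence
\begin{equation}\label{loss}
\#Y\le\#Y'+C2^{-\kappa\theta j_0/4}A_n2^{sn}.
\end{equation}

For each $z\in Y'$ choose $y\in S_{z|_n}(F)$ with $\psi_ky=z$. Take distinct $z,z'\in Y'$, with lifts $y,y'$. Let $j$ be the first level with $z|_j\ne z'|_j$, or put $j=n$ if there is no such level up to $n$. Then $|y-y'|\le C2^{-j}$.

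Put $j'=\max\{j,j_0\}$. We have $|z-z'|\ge2^{-i(j')}$. Indeed, this follows from $z\notin P_k(j',i(j'))$ if $i(j')\le n$, and from the separation of $Y$ otherwise. Thus the lifts satisfy \eqref{holder} with all $t_i=2^{-n}$ and with $a$ depending only on $j_0$. By Lemma \ref{packing},
\begin{equation}\label{good}
\#Y'\le C(j_0)\,2^{n\dim_H\varphi(F)}\quad\text{for every adapted }\varphi .
\end{equation}

Take $\varphi=\psi_k$, so that $\#Y'\le C(j_0)2^{sn}$. If $j_0$ is large, \eqref{global} and \eqref{loss} give $2^{-sn}Z_n\le C+A_n/2$ for all $n$. It follows that $A_n$ is bounded, that is, $Z_n\le C2^{sn}$.

On the other hand, by \eqref{global} and $Z_n\ge2^{sn}$, for each $n$ we can choose $k$ with $\#Y\ge c2^{sn}$. Since $A_n$ is bounded, we may enlarge $j_0$, independently of $n$, so that \eqref{loss} gives $\#Y'\ge c2^{sn}/2$. Letting $n\to\infty$ in \eqref{good} proves that $\dim_H\varphi(F)\ge s$. The first assertion of Lemma \ref{packing} gives $N_{2^{-n}}(E_{k'})\ge c2^{sn}$ for \emph{every} $k'\in\K_0$.

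If $z\in E_k$ and $R\le1$, then $B(z,R)$ contains a set $\psi_kS_\alpha(F)$ with $r_\alpha\asymp R$. Using \eqref{scale} for the lower bound, we conclude that
\[
N_r(E_k\cap B(z,R))\asymp(R/r)^s\qquad(z\in E_k,\ 0<r<R\le1).
\]
Give mass $2^{-sn}$ to each point of a maximal $2^{-n}$-separated subset of $E_k$. Any weak limit of these measures is $s$-regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take any $k\in\K_0$, and let $E=E_k$. The map $k$ is a bi-Lipschitz $C^{1+\theta}$ diffeomorphism on the open $\delta$-neighbourhood of $F$, and $Dk(x)V(x)=V$ by Theorem \ref{tangent}. Since $k(F)\subset V+E$ and $E$ is $s$-regular, \eqref{assouad} holds with $t=p+s$.

By \eqref{contains}, a weak tangent of $F$ contains a linear image of $k(F)+V=V+E$. Hence $\dim_AF\ge p+s$. The second equality in \eqref{formula} follows from Proposition \ref{regular}, since $\psi_k$ is adapted. For similarities, the only element of $\K_0$ is $x\mapsto x-x_0$, which gives the last assertion.
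\end{proof}

\begin{rem}
For the conformal systems of \cite{AKT}, the case $p=0$ is exactly the weak separation condition of that paper. One implication is Lemma \ref{mult}. For the other, an overlapping direction violates the identity limit criterion, which is shown there to be equivalent to weak separation. The first equality in \eqref{formula} thus contains the dichotomy of \cite{AKT} on the line.
\end{rem}

\section{The self-similar case and product subsets}\label{sec:ss}

Let the $S_i$ be similarities, and suppose that $F$ lies in no hyperplane. We may assume that $x_0=0$. Then $\K_0=\{I\}$ and $V(x)=V$ for all $x\in F$. This subspace is invariant under the orthogonal parts $O_i$ of the $S_i$.

In \cite{G}, an overlapping direction is a limit point of $\Phi_n(a)/|\Phi_n(a)|$, where $a\in F$ and $0\ne\Phi_n=S_{\alpha_n}^{-1}S_{\beta_n}-I\to0$. It is also required that $\rho\|D\Phi_n\|\le\min_{B(a,\rho)}|\Phi_n|$ for some fixed $\rho>0$. Such a direction satisfies Definition \ref{def:dir}, so $\VS\subset V$.

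Conversely, let $\omega\in V$ be a unit vector. The pair $\{I,I+\omega/n\}$ is realisable, so there are words with $\|\Phi_n-\omega/n\|_1\le n^{-2}$. These meet the extra requirement for large $n$. Hence $\VS=V$.

\begin{proof}[Proof of Corollary \ref{cor:ss}]
The first formula is Theorem \ref{main}. The second follows by choosing a generating system $\mathcal S$ with $\VS=\VO$.

Let $\bar S_i$ be the similarities induced on $V^\perp$, so that $\pi S_i=\bar S_i\pi$. Suppose that $I\ne\bar S_{\alpha_n}^{-1}\bar S_{\beta_n}\to I$. Fix a relatively compact open neighbourhood $\mathcal N$ of $I$ in the similarity group of $V^\perp$. Let $\gamma_1,\dots,\gamma_m$ be words giving distinct maps, with $\bar S_{\gamma_1}^{-1}\bar S_{\gamma_l}\in\mathcal N$ for all $l$. For large $n$, the $2m$ words $\alpha_n\gamma_l$ and $\beta_n\gamma_l$ have the same properties. So there are arbitrarily large such families. Distinct similarities of $V^\perp$ differ on $\pi(F)$, and we get a contradiction with Lemma \ref{mult}. Thus the induced system has the WSP.

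Finally, let $V'$ be an invariant subspace such that the system induced on $(V')^\perp$ has the WSP. If $\Phi_n=S_{\alpha_n}^{-1}S_{\beta_n}-I\to0$, then $S_{\alpha_n}^{-1}S_{\beta_n}$ induces the identity on $(V')^\perp$ for large $n$. So $\Phi_n$ takes its values in $V'$, and $\VS\subset V'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:prod}]
Choose a generating system $\mathcal S'\supset\mathcal S$ with $V_{\mathcal S'}=\VO$. The closed group $G$ generated by its orthogonal parts preserves $\VO$. For a frame of $I+\VO$ with respect to $\mathcal S'$, we have $L=\lim O_{\nu_n(0)}^{-1}\in G$, where $O_\nu$ is the orthogonal part of $S_\nu$. By \eqref{contains}, a limit of the sets $\rho_n^{-1}(F-z_n)$ contains $\VO+L^{-1}\pi_{\VO^\perp}(F)$.

Put $\pi=\pi_{\VS^\perp}$ and $V'=\VO\cap\VS^\perp$. Then every point of
\[
Y=V'+L^{-1}\pi_{\VO^\perp}(F)
\]
is a limit of points of $\rho_n^{-1}\pi(F-z_n)$. By Lemma \ref{mult} for $\mathcal S$, the part of the latter set in $B(0,2)$ is covered by at most $M$ sets $g(\pi F)$. The maps $g$ range over a compact set of similarities of $\VS^\perp$ whose orthogonal parts preserve $V'$ and $\VO^\perp$. In the limit, $Y\cap B(0,1)$ is covered by finitely many such sets.

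Since $0\in Y$ and the covering sets are closed, one of them, say $g(\pi F)$, contains a non-empty relatively open subset of $Y$. As $\pi_{\VO^\perp}(F)$ is self-similar, this subset contains the sum of a cube in $V'$ and a similar copy of $\pi_{\VO^\perp}(F)$ in $\VO^\perp$. Applying $g^{-1}$ gives the result.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}
The possible counterexample in \cite[Example 5.2(c)]{G} is a planar system of homotheties. It has $(1,0)$ as an overlapping direction, and the system it induces on the vertical axis fails the WSP. By Corollary \ref{cor:ss}, $\VS=\rr^2$. So $(0,1)$ is an overlapping direction as well.
\end{example}

\begin{example}\label{ex:gd}
Let $F_1,\dots,F_q$ be the attractors of a strongly connected graph directed system of similarities, and assume that they are infinite. Translate them so that their open $1$-neighbourhoods $U_j$ are far apart.

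Fix a large $m$. Every path of length $m$ belongs to a tuple $(e_1,\dots,e_q)$ of long paths with a common initial vertex, such that $e_j$ ends at $j$ and the sets $S_{e_j}(U_j)$ are pairwise disjoint. Choose one tuple for each such path, and define a map on $\bigcup_jU_j$ by letting it equal $S_{e_j}$ on $U_j$. These maps form a quasiconformal IFS with attractor $F=\bigcup_jF_j$.

Its limit geometries are affine near each $F_j$, so $V(x)$ is a constant subspace $V_j$ on $F_j$. Each $F_j$ contains a cylinder of $F$. Theorem \ref{main} therefore gives
\[
\dim_AF_j=\dim V_j+\dim_H\pi_{V_j^\perp}(F_j).
\]
\end{example}

\begin{example}\label{ex:sharp}
In the following two cases, $\dim_AF$ is not of the form $p+\dim_H\varphi(F)$ for any integer $p\ge0$ and any Lipschitz map $\varphi$.

(a) \emph{Condition \eqref{qc} cannot be dropped.} By \cite{Ma}, a Bedford--McMullen carpet with non-uniform fibres, few digits and a fine grid has $\dim_HF<\dim_AF<1$.

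(b) \emph{Bi-Lipschitz self-embeddings do not suffice.} Let $K\subset[0,1]$ be a self-similar set with $\dim_HK<1/10$ and $\dim_AK=1$, as in \cite[Section 3.1]{Fr}. Let $h$ parametrise the von Koch curve, with $|h(x)-h(y)|\asymp|x-y|^{\log3/\log4}$, and put $F=h(K)$. The maps $hS_\alpha h^{-1}$ scale all distances in $F$ by the same factor, up to a uniform constant. However,
\[
1+\dim_HF<\dim_AF=\log4/\log3<2 .
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{AKT} J. Angelevska, A. K\"aenm\"aki and S. Troscheit, \emph{Self-conformal sets with positive Hausdorff measure}, Bull. Lond. Math. Soc. 52 (2020), 200--223.

\bibitem{AM} H. Ara\'ujo and C. G. Moreira, \emph{Stable intersections of conformal Cantor sets}, arXiv:1910.03715.

\bibitem{BF} T. Bedford and A. M. Fisher, \emph{Ratio geometry, rigidity and the scenery process for hyperbolic Cantor sets}, Ergodic Theory Dynam. Systems 17 (1997), 531--564.

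\bibitem{Fa} K. J. Falconer, \emph{Dimensions and measures of quasi self-similar sets}, Proc. Amer. Math. Soc. 106 (1989), 543--554.

\bibitem{Fr} J. M. Fraser, \emph{Assouad type dimensions and homogeneity of fractals}, Trans. Amer. Math. Soc. 366 (2014), 6687--6733.

\bibitem{FHOR} J. M. Fraser, A. M. Henderson, E. J. Olson and J. C. Robinson, \emph{On the Assouad dimension of self-similar sets with overlaps}, Adv. Math. 273 (2015), 188--214.

\bibitem{FO} J. M. Fraser and T. Orponen, \emph{The Assouad dimensions of projections of planar sets}, Proc. Lond. Math. Soc. 114 (2017), 374--398.

\bibitem{Fu} H. Furstenberg, \emph{Ergodic fractal measures and dimension conservation}, Ergodic Theory Dynam. Systems 28 (2008), 405--422.

\bibitem{G} I. Garc\'ia, \emph{Assouad dimension and local structure of self-similar sets with overlaps in $\rr^d$}, Adv. Math. 370 (2020), 107244; arXiv:1909.03148.

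\bibitem{LN} K.-S. Lau and S.-M. Ngai, \emph{Multifractal measures and a weak separation condition}, Adv. Math. 141 (1999), 45--96.

\bibitem{Ma} J. M. Mackay, \emph{Assouad dimension of self-affine carpets}, Conform. Geom. Dyn. 15 (2011), 177--187.

\bibitem{MT} J. M. Mackay and J. T. Tyson, \emph{Conformal dimension: theory and application}, University Lecture Series 54, Amer. Math. Soc., 2010.

\bibitem{MY} C. G. Moreira and J.-C. Yoccoz, \emph{Stable intersections of regular Cantor sets with large Hausdorff dimensions}, Ann. of Math. 154 (2001), 45--96.

\bibitem{Sc} A. Schief, \emph{Separation properties for self-similar sets}, Proc. Amer. Math. Soc. 122 (1994), 111--115.

\bibitem{Ze} M. P. W. Zerner, \emph{Weak separation properties for self-similar sets}, Proc. Amer. Math. Soc. 124 (1996), 3529--3539.

\end{thebibliography}

\end{document}
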